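\documentclass[a4paper,reqno,twoside]{amsart}

\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{cor}[propn]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{example}[propn]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\Hil}{\mathsf{H}}
\newcommand{\kil}{\mathsf{k}}
\newcommand{\nil}{\mathsf{n}}
\newcommand{\Vil}{\mathsf{V}}
\newcommand{\Yil}{\mathsf{Y}}
\newcommand{\init}{\mathfrak{h}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\Exps}{\mathcal{E}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\Mod}{\mathcal{M}}
\newcommand{\Clg}{\mathcal{C}}
\newcommand{\Step}{\mathbb{S}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
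\newcommand{\ot}{\otimes}
\newcommand{\otM}{\otimes_{\mathrm{M}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\khat}{\wh{\kil}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\proj}{\mathrm{p}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ran}{Ran}

\numberwithin{equation}{section}

\begin{document}

\title[Sharp theorems for quantum stochastic equations]
{Sharp existence and generation theorems for quantum stochastic
differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A one-sided condition of Lyapunov type is shown to be necessary and
sufficient for a quantum stochastic differential equation, whose
coefficient has bounded components, to have a strong solution of
exponential type. Complete boundedness of the columns of the coefficient
is a special case. The coefficients which admit every bounded initial
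condition are identified. On a $C^*$-algebra, with infinite-dimensional
noise, bounded columns always suffice if and only if the algebra is
subhomogeneous. A conjugate pair of cocycles with completely bounded
columns, on any operator space, is shown to have generators with
completely bounded columns exactly when its Markov semigroup is cb-norm
continuous, so H\"older continuity is automatic. Examples show that these
hypotheses are needed, and that a weak solution need not be strong.
\end{abstract}

\maketitle

\section*{Introduction}

Quantum stochastic differential equations (QSDE) on symmetric Fock space
were introduced by Hudson and Parthasarathy (\cite{HP}). The equation for
mapping processes was solved first for finite-dimensional noise
(\cite{Evans}) and then, under summability conditions, for
infinite-dimensional noise (\cite{MS}, \cite{LW1}). Lindsay and Wills
showed that it has a strong solution whenever the coefficient has
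completely bounded columns (\cite{LW3}). The main theorem of Lindsay and
Skalski's paper \cite{LS2} extends this to abstract operator spaces and
completely bounded initial conditions. These conditions are sufficient
ones, and they bound the size of the coefficient without regard to its
sign. Coefficients with unbounded components have been treated by means of
complete positivity (\cite{LW4}); they are not considered here.

In the converse direction one asks which quantum stochastic cocycles are
generated by a QSDE. Markov-regular, completely positive contraction
cocycles on a $C^*$-algebra are (\cite{LW2}, \cite{LW3}). Without
positivity, Theorem~5.6 of \cite{LS2} gives the same conclusion on a
finite-dimensional operator space, provided that the cocycle and its
conjugate are H\"older continuous with exponent $\frac12$. Lindsay extended
this to all operator spaces (\cite{L2}, Theorem~2.1), assuming that the
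columns are completely bounded and H\"older continuous in cb-norm. A
Banach space version of the theory is given in \cite{DLT}.

This paper replaces the hypothesis of the existence theorem by one which is
necessary as well as sufficient, and removes H\"older continuity from the
hypotheses of the converse. The main existence theorem
(Theorem~\ref{main}) says that a strong solution of exponential type
exists if and only if the coefficient satisfies a maximum principle with
respect to suitable Lyapunov maps. It contains the theorem of \cite{LS2},
gives optimal growth bounds, and covers equations to which that theorem
does not apply for any choice of operator space structure. The main result
on cocycles (Theorem~\ref{cocycle thm}) needs continuity of the Markov
semigroup alone, with no positivity, contractivity or local boundedness.
One might hope that every Markov-regular cocycle with a conjugate satisfies
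its equation strongly. This is false, even when all its associated
semigroups are cb-norm continuous (Example~\ref{ex3}).

Section~\ref{prelim} fixes terminology and gives exact criteria, in terms
of chaos expansions, for weak and strong solvability with no growth
restriction. The existence theorem is proved in Section~\ref{existence}.
Section~\ref{regularity} contains an automatic differentiability theorem,
which is used to decide when complete boundedness is necessary and when
boundedness is enough. Section~\ref{cocycles} treats cocycles, with an
application to coalgebras, and Section~\ref{examples} is devoted to
examples.

\subsection*{Notation}
We mostly follow \cite{LS2}. Inner products are linear in the second
argument and $\odot$ is the algebraic tensor product. We put
$|\Hil\ra=B(\Comp;\Hil)$, $E_\xi=I\ot|\xi\ra$ and $E^\xi=(E_\xi)^*$. For a
closed subspace $\Yil$ of $B(\init;\init')$, the space $\Yil\otM|\Hil\ra$
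consists of the $T\in B(\init;\init'\ot\Hil)$ whose slices $E^\xi T$ all lie
in $\Yil$, and $\Yil\otM B(\Hil)$ is defined likewise. Completely bounded
(cb) maps lift to these spaces with the same norm (\cite{LW3}). We write
$\Yil^\dagger=\{y^*:y\in\Yil\}$ and $\psi^\dagger(y^*)=\psi(y)^*$. For a
Banach space $V$, $\max V$ is the operator space structure for which every
bounded map from $V$ into an operator space is cb (\cite{P2}). For a linear
map $\pi:V\to B(\Hil;\Hil')$ and a finite family $y=(y_j)$ in $V$, set
\[
\|y\|_\pi:=\Big\|\sum\nolimits_j\pi(y_j)^*\pi(y_j)\Big\|^{1/2}.
\]
The function $g_I$ equals $g$ on the interval $I$ and is zero elsewhere;
vectors are here regarded as constant functions.

\section{Preliminaries}\label{prelim}

\subsection{Quantum stochastics (\cite{L1}, \cite{LS2})}
Throughout, $\kil$ is a Hilbert space with dense subspaces $D$ and $D'$. Put
$\khat=\Comp\oplus\kil$, $\wh D=\Comp\oplus D$ and $\wh c=\binom1c$, and
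regard $\kil$ as a subspace of $\khat$. Let $\Fock$ be the symmetric Fock
space over $L^2(\Real_+;\kil)$, with exponential vectors $\ve(g)$ and vacuum
$\Omega=\ve(0)$, and let $\Fock_t\subset\Fock$ be the Fock space over
$L^2([0,t[;\kil)$. The right-continuous, compactly supported, $D$-valued
step functions form the space $\Step_D$, their exponential vectors span
$\Exps_D$, and $\Step:=\Step_\kil$.

Let $V$ be a Banach space. A \emph{process on} $V$ is a weakly measurable
family $(k_t)_{t\ge0}$ of linear maps from $V$ to operators
$\init\odot\Exps_D\to\init'\ot\Fock$ which is adapted:
\begin{equation}\label{adapted}
k_t(x)u\ve(g)=k_{t,g}(x)u\ot\ve(g_{[t,\infty[}),
\end{equation}
where $k_{t,g}(x)u:=k_t(x)u\ve(g_{[0,t[})\in\init'\ot\Fock_t$. The maps
$k_{t,g}$ are its \emph{columns}. We say that the columns are H\"older
continuous if each map $t\mapsto k_t(\cdot)E_{\ve(g)}$ is locally H\"older
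continuous with exponent $\frac12$.

A \emph{coefficient} is a sesquilinear map
$\phi:\khat\times\wh D\to B(V)$, written $\phi^{\zeta'}_\zeta$. An
\emph{initial condition} is a map $\kappa\in B(V;\Yil)$, where $\Yil$ is an
operator space in $B(\init;\init')$. A process $k$ is a \emph{weak solution}
of
\begin{equation}\label{QSDE}
dk_t=k_t\bullet d\Lambda_\phi(t),\qquad k_0=\kappa(\cdot)\ot I,
\end{equation}
if, for $\xi=u\ve(g)$ and $\xi'=u'\ve(g')$ with $g\in\Step_D$ and
$g'\in\Step$, the functionals $m_t=\la\xi',k_t(\cdot)\xi\ra$ are pointwise
continuous in $t$, locally bounded in $V^*$, and satisfy
\[
m_t(x)=\la\xi',(\kappa(x)\ot I)\xi\ra
+\int_0^t m_s\Big(\phi^{\wh{g'(s)}}_{\wh{g(s)}}x\Big)\,ds .
\]
Thus weak regularity is part of our definition. The solution is
\emph{strong} if there is a process $K$, with domain
$\init\odot\wh D\odot\Exps_D$ and values in $\init'\ot\khat\ot\Fock$, such
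that
\begin{equation}\label{K}
E^{\zeta'}K_t(x)E_\zeta=k_t(\phi^{\zeta'}_\zeta x)
\qquad(t\ge0,\ x\in V,\ \zeta'\in\khat,\ \zeta\in\wh D)
\end{equation}
and each function $s\mapsto K_s(x)u\,\wh{g(s)}\,\ve(g)$ is strongly
measurable and locally square-integrable. In that case
$k_t(x)=\kappa(x)\ot I+\int_0^tK_s(x)\,d\Lambda_s$ (\cite{LS2}, Section~2),
and the Fundamental Estimate gives, for $r\le t\le T$,
\begin{equation}\label{FE}
\|(k_t-k_r)(x)u\ve(g)\|^2\le
C(g,T)^2\int_r^t\|K_s(x)u\,\wh{g(s)}\,\ve(g)\|^2\,ds .
\end{equation}

If $V$ is a concrete operator space, $\phi$ has \emph{bounded}
(\emph{cb}) \emph{columns} if for each $\zeta$ there is a bounded (cb) map
$\phi_{|\zeta\ra}:V\to V\otM|\khat\ra$ with slices $\phi^{\zeta'}_\zeta$. A
\emph{conjugate} of $\phi$ is a coefficient $\phi^\dagger$ on $V^\dagger$,
defined on $\khat\times\wh{D'}$, such that
$(\phi^\dagger)^\zeta_{\zeta'}=(\phi^{\zeta'}_\zeta)^\dagger$ for
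$\zeta\in\wh D$ and $\zeta'\in\wh{D'}$. Our starting point is the following
result.

\begin{thm}[\cite{LS2}, Theorem 3.1]\label{LS}
Let $V$ be an operator space. If $\kappa$ is cb and $\phi$ has cb columns,
then \eqref{QSDE} has a strong solution, whose columns are cb and H\"older
continuous in cb-norm. If $\dim\kil<\infty$, the same holds with `bounded'
in place of `cb' throughout.
\end{thm}

When $\kappa=\id_V$ the solution is denoted $k^\phi$.

\subsection{Chaos expansions}
For $c\in D$ and $d\in\kil$ define
\[
a_c:=\phi^{\wh0}_{\wh c},\qquad b^d_c:=\phi^d_{\wh c}+\la d,c\ra\id_V ;
\]
$b_c^d$ is conjugate linear in $d$. For $g'\in\Step$ and $g\in\Step_D$, let
$W^{g',g}_{r,t}\in B(V)$ be the solution of
\[
W^{g',g}_{r,t}=\id_V+\int_r^tW^{g',g}_{r,s}
\big(a_{g(s)}+b^{g'(s)}_{g(s)}\big)\,ds .
\]
It is an ordered product of exponentials, so it is invertible. By Picard
iteration, a process $k$ is a weak solution of \eqref{QSDE} if and only if
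\begin{equation}\label{form}
E^{\ve(g'_{[0,t[})}k_{t,g}=\kappa\circ W^{g',g}_{0,t}
\qquad(t\ge0,\ g'\in\Step,\ g\in\Step_D).
\end{equation}
In particular there is at most one weak solution.

The letter $\nil$ always denotes a finite-dimensional subspace of $\kil$,
and $(e_i)$ an orthonormal basis of $\nil$. Let $\proj_\nil$ be the
projection of $\Fock$ onto the Fock space over $L^2(\Real_+;\nil)$; these
projections increase strongly to $I$. Identify $\proj_\nil\Fock_t$ with the
$L^2$-space of pairs $(\sigma,\bi)$, where
$\sigma=\{s_1<\dots<s_m\}\subset[0,t[$, $\bi=(i_1,\dots,i_m)$ and $m\ge0$,
so that $\ve(f)(\sigma,\bi)=\prod_j\la e_{i_j},f(s_j)\ra$. Writing $W$ for
$W^{0,g}$, put
\[
w_{t,g}(\sigma,\bi):=W_{0,s_1}\,b^{e_{i_1}}_{g(s_1)}\,W_{s_1,s_2}\cdots
b^{e_{i_m}}_{g(s_m)}\,W_{s_m,t}.
\]
Its norm is at most $C^{m+1}$, for a constant $C=C(t,g,\nil)$. Each bounded
map $\pi:V\to B(\Hil;\Hil')$ therefore gives a bounded map
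$\pi^\nil_{t,g}:V\to B(\Hil;\Hil'\ot\proj_\nil\Fock_t)$, by
\[
\big(\pi^\nil_{t,g}(x)u\big)(\sigma,\bi):=\pi\big(w_{t,g}(\sigma,\bi)x\big)u .
\]
The Dyson expansion of $W^{g',g}$ about $W^{0,g}$ says that
\begin{equation}\label{dyson}
E^{\ve(g'_{[0,t[})}\pi^\nil_{t,g}=\pi\circ W^{g',g}_{0,t}
\qquad\text{when $g'$ is $\nil$-valued.}
\end{equation}
Hence $\pi^\nil_{t,g}$ does not depend on the basis, and
$\pi^\nil_{t,g}=\proj_\nil\pi^{\nil'}_{t,g}$ for $\nil\subset\nil'$.

\begin{propn}\label{criterion}
Let $\phi$ be a coefficient and $\kappa$ an initial condition.
\begin{enumerate}[\upshape(a)]
\item Equation \eqref{QSDE} has a weak solution $k$ if and only if
\[
\sup\nolimits_\nil\|\kappa^\nil_{t,g}(x)u\|<\infty
\qquad\text{for all $t$, $g$, $x$, $u$.}
\]
In this case $\kappa^\nil_{t,g}=\proj_\nil k_{t,g}$ and
$k_{t,g}\in B(V;\Yil\otM|\Fock\ra)$.
\item A weak solution $k$ is strong if and only if
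\begin{equation}\label{S}
\sup\nolimits_\nil\sum\nolimits_i\|k_{t,g}(b^{e_i}_cx)u\|^2<\infty
\qquad\text{for all $t$, $g$, $c$, $x$, $u$.}
\end{equation}
\end{enumerate}
\end{propn}

\begin{proof}
(a) If $k$ is a weak solution, then $\kappa^\nil_{t,g}=\proj_\nil k_{t,g}$
by \eqref{form} and \eqref{dyson}, so the supremum is finite. Conversely, if
it is finite, the consistent family $\kappa^\nil_{t,g}(x)u$ converges to a
vector $k_{t,g}(x)u$, and \eqref{form} holds. Exponential vectors are
linearly independent, so \eqref{adapted} defines operators $k_t(x)$. These
are weakly measurable, because their matrix elements against a total set are
continuous. The Banach--Steinhaus Theorem shows that
$(x,u)\mapsto k_{t,g}(x)u$ is bounded, and the slices of $k_{t,g}(x)$ lie in
$\Yil$ by \eqref{form}.

(b) Condition \eqref{S} says that each map
$\zeta'\mapsto k_t(\phi^{\zeta'}_\zeta x)u\ve(g)$ is Hilbert--Schmidt. This
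holds precisely when \eqref{K} defines operators $K_t(x)$, which are then
adapted and weakly measurable. It remains to show that integrability is
automatic.

For $s\le t$, \eqref{form} shows that $k_{s,g}(y)u$ is the projection onto
$\init'\ot\Fock_s$ of $k_{t,g}\big((W^{0,g}_{s,t})^{-1}y\big)u$. So it is
jointly norm continuous in $(s,y)$. Suppose that $g=c$ on $[r,t[$, and let
$\nil\subset\nil'$. Restricting the kernel of $\kappa^{\nil'}_{t,g}(y)u$ to
the pairs whose last point lies in $[r,t[$, and whose last index belongs to
the basis of $\nil$, gives
\[
\int_r^t\sum\nolimits_i
\big\|\proj_{\nil'}k_{s,g}\big(b_c^{e_i}e^{(t-s)a_c}y\big)u\big\|^2ds
\le\|k_{t,g}(y)u\|^2 .
\]
Since $\proj_{\nil'}\to I$ uniformly on compact sets, $\proj_{\nil'}$ may be
deleted. Put $f_\nil(s)=\sum_i\|k_{s,g}(b_c^{e_i}x)u\|^2$. From
$x=\sum_m\frac{(s-t)^m}{m!}e^{(t-s)a_c}a_c^mx$ and Minkowski's inequality we
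obtain
\[
\Big(\int_r^tf_\nil\Big)^{1/2}\le
e^{(t-r)\|a_c\|}\,\|k_{t,g}\|\,\|x\|\,\|u\| .
\]
The functions $f_\nil$ are continuous and increase with $\nil$. Applying
Lindel\"of's theorem to the open sets $\{f_\nil>q\}$, for $q$ rational, we
find an increasing sequence $(\nil_j)$ along which $f_{\nil_j}$ converges
pointwise to $\sup_\nil f_\nil$. The continuous functions
$s\mapsto\sum_ik_{s,g}(b^{e_i}_cx)u\ot e_i$ belonging to the $\nil_j$ then
converge pointwise, and their limit is strongly measurable and
square-integrable on $[r,t]$. This limit differs from
$K_s(x)u\,\wh c\,\ve(g_{[0,s[})$ by the continuous function
$k_{s,g}(a_cx)u\ot\wh0-k_{s,g}(x)u\ot c$. Tensoring with
$\ve(g_{[s,\infty[})$ preserves continuity and local bounds, so $K$ is
integrable.
\end{proof}

\section{Dissipativity and existence}\label{existence}

In this section $V$ is a Banach space and $\phi$ is a coefficient on $V$.
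Given a bounded map $\pi:V\to B(\Hil;\Hil')$ and a finite family $y$ in $V$,
set $Q(y):=\sum_j\pi(y_j)^*\pi(y_j)$ and
\[
\mathcal L^\nil_c(y):=\sum_j\Big(\pi(a_cy_j)^*\pi(y_j)+\pi(y_j)^*\pi(a_cy_j)
+\sum_i\pi(b_c^{e_i}y_j)^*\pi(b_c^{e_i}y_j)\Big).
\]

\begin{defn}
Let $c\in D$ and $\omega\in\Real$. The coefficient $\phi$ is
$(\pi,\omega)$-\emph{dissipative at} $c$ if, for every $y$ and $\nil$, there
is a state $\rho$ of $B(\Hil)$ such that
\[
\rho\big(Q(y)\big)=\|Q(y)\|\quad\text{and}\quad
\rho\big(\mathcal L^\nil_c(y)\big)\le\omega\|Q(y)\| .
\]
\end{defn}

To exploit this maximum principle we linearise. Let $Z$ be the Banach space
projective tensor product of the conjugate space $\ol V$ with $V$. Let
$Z_+^0$ be the cone of tensors $z_y=\sum_j\ol{y_j}\ot y_j$, and $Z_+$ its
closure. Define bounded maps $\Pi_\pi:Z\to B(\Hil)$ and $G^\nil_c:Z\to Z$ by
\[
\Pi_\pi(\ol x\ot x')=\pi(x)^*\pi(x'),\qquad
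G^\nil_c=\ol{a_c}\ot\id+\id\ot a_c+\sum\nolimits_i\ol{b_c^{e_i}}\ot b_c^{e_i}.
\]
Then $Q(y)=\Pi_\pi z_y$ and $\mathcal L_c^\nil(y)=\Pi_\pi G^\nil_cz_y$. If
$g$ takes the values $c_1,\dots,c_m$ on successive subintervals of $[0,t[$
of lengths $\tau_1,\dots,\tau_m$, put
$R^\nil_{t,g}:=\exp(\tau_1G^\nil_{c_1})\cdots\exp(\tau_mG^\nil_{c_m})$.
Treating the sum over $i$ as a perturbation gives the norm-convergent Dyson
series
\[
R^\nil_{t,g}=\int\sum\nolimits_{\bi}\,
\ol{w_{t,g}(\sigma,\bi)}\ot w_{t,g}(\sigma,\bi)\,d\sigma .
\]
It follows that $R^\nil_{t,g}$ preserves $Z_+$, that so does
$R^{\nil'}_{t,g}-R^\nil_{t,g}$ when $\nil\subset\nil'$, and that
\begin{equation}\label{PiR}
\Pi_\pi R^\nil_{t,g}(\ol x\ot x')=\pi^\nil_{t,g}(x)^*\pi^\nil_{t,g}(x').
\end{equation}

The next proof is the Lumer--Phillips argument (\cite{LP}), carried out for
a seminorm and on a cone (cf.\ \cite{ACK}).

\begin{propn}\label{LP}
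The coefficient $\phi$ is $(\pi,\omega)$-dissipative at $c$ if and only if
\begin{equation}\label{quasi}
\|\Pi_\pi\exp(tG^\nil_c)z\|\le e^{\omega t}\|\Pi_\pi z\|
\qquad\text{for all $z\in Z_+$, $t\ge0$ and $\nil$.}
\end{equation}
\end{propn}

\begin{proof}
Write $G=G^\nil_c$ and $p(z)=\|\Pi_\pi z\|$. Assume dissipativity and let
$\lambda>\max\{\|G\|,\omega\}$. For $z=z_y$, with $\rho$ as in the
definition,
\[
p\big((\lambda-G)z\big)\ge\rho\big(\lambda Q(y)-\mathcal L^\nil_c(y)\big)
\ge(\lambda-\omega)p(z).
\]
By continuity, $p((\lambda-G)z)\ge(\lambda-\omega)p(z)$ on all of $Z_+$. The
resolvent $(\lambda-G)^{-1}=\int_0^\infty e^{-\lambda t}e^{tG}dt$ preserves
$Z_+$, so $p((\lambda-G)^{-1}z)\le(\lambda-\omega)^{-1}p(z)$ for $z\in Z_+$.
Iterating, and using $e^{tG}=\lim_m(1-tG/m)^{-m}$, gives \eqref{quasi}.

Conversely, assume \eqref{quasi} and let $\rho$ be any state with
$\rho(Q(y))=\|Q(y)\|$. Then
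$\rho(\Pi_\pi e^{tG}z_y)\le e^{\omega t}\rho(\Pi_\pi z_y)$, with equality at
$t=0$. Differentiate at $0$.
\end{proof}

\begin{defn}
Let $F$ be a nonempty finite subset of $D$. A bounded map
$\pi:V\to B(\Hil;\Hil')$ is a \emph{Lyapunov map} for $(\kappa,\phi)$ over
$F$ if
\begin{enumerate}[(L1)]
\item $\|y\|_\kappa\le\|y\|_\pi$ for all finite families $y$;
\item at each $c\in F$, $\phi$ is $(\pi,\omega(c))$-dissipative for some
$\omega(c)\in\Real$.
\end{enumerate}
It is a \emph{strong} Lyapunov map if also
\begin{enumerate}
\item[(L3)] $\sup_\nil\|(b^{e_i}_cx)_i\|_\pi<\infty$ for all $c\in F$ and
$x\in V$.
\end{enumerate}
A weak solution is \emph{of exponential type} if, for each such $F$, there
are constants $M$ and $\omega$ with $\|k_{t,g}\|^2\le Me^{\omega t}$ whenever
$g$ is $F$-valued on $[0,t[$. For a \emph{strong solution of exponential
type} we require the same bound for the maps
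$K_{t,c,g}:=K_t(\cdot)E_{\wh c\ot\ve(g_{[0,t[})}$, $c\in F$, as well.
\end{defn}

\begin{thm}\label{main}
Let $\phi$ be a coefficient on a Banach space $V$ and let
$\kappa\in B(V;\Yil)$.
\begin{enumerate}[\upshape(a)]
\item Equation \eqref{QSDE} has a weak solution of exponential type if and
only if $(\kappa,\phi)$ has a Lyapunov map over every finite subset of $D$.
\item It has a strong solution of exponential type if and only if
$(\kappa,\phi)$ has a strong Lyapunov map over every finite subset of $D$.
\end{enumerate}
In both cases $k_{t,g}\in B(V;\Yil\otM|\Fock\ra)$ and, if $\pi$ is a Lyapunov
map over $F$ and $g$ is $F$-valued on $[0,t[$, then
\begin{equation}\label{bound}
\|y\|_{k_{t,g}}\le
\exp\Big(\frac12\int_0^t\omega(g(s))\,ds\Big)\|y\|_\pi .
\end{equation}
In case \textup{(b)} the columns of $k$ are H\"older continuous in norm.
\end{thm}

\begin{proof}
\emph{Sufficiency.} Let $\pi$ be a Lyapunov map over $F$ and let $g$ be
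$F$-valued on $[0,t[$. By (L1) and continuity,
$\|\Pi_\kappa z\|\le\|\Pi_\pi z\|$ on $Z_+$. Apply Proposition~\ref{LP} to
each factor of $R^\nil_{t,g}$ in turn. Together with \eqref{PiR}, this gives
\[
\|y\|^2_{\kappa^\nil_{t,g}}=\|\Pi_\kappa R^\nil_{t,g}z_y\|
\le\|\Pi_\pi R^\nil_{t,g}z_y\|
\le\exp\Big(\int_0^t\omega(g(s))\,ds\Big)\|y\|_\pi^2 .
\]
Every $g\in\Step_D$ has finite range. So Proposition~\ref{criterion}(a)
provides a weak solution, which satisfies \eqref{bound} and is of
exponential type.

If (L3) holds then, by the Banach--Steinhaus Theorem,
$\|(b_c^{e_i}x)_i\|_\pi\le C\|x\|$ for all $\nil$, $x$ and $c\in F$. Applying
\eqref{bound} to $y=(b_c^{e_i}x)_i$ verifies \eqref{S}, so $k$ is a strong
solution. Moreover
\[
\|K_{t,c,g}(x)\|\le\|k_{t,g}(a_cx)\|+\|c\|\,\|k_{t,g}(x)\|
+\sup\nolimits_\nil\|(b_c^{e_i}x)_i\|_{k_{t,g}},
\]
so $K$ has the required exponential bounds. H\"older continuity now follows
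from \eqref{FE}.

\emph{Necessity.} We adapt Feller's renorming device (\cite{Feller}). Let
$k$ be a weak solution of exponential type. Fix $F$, with constants $M$ and
$\omega$, and set
\[
\pi(x):=\bigoplus\nolimits_{(t,g)}e^{-\omega t/2}\,k_{t,g}(x),
\]
the sum running over all $t\ge0$ and all $g\in\Step_D$ which are $F$-valued
on $[0,t[$. This map is bounded, and the summands with $t=0$ give (L1). Write
$\Pi_{t,g}$ for $\Pi_{k_{t,g}}$. We claim that
\[
\la u,\Pi_{t,g}(z)u\ra=
\sup\nolimits_\nil\la u,\Pi_\kappa(R^\nil_{t,g}z)u\ra
\qquad(z\in Z_+,\ u\in\init).
\]
For $z\in Z_+^0$ this follows from \eqref{PiR} and
Proposition~\ref{criterion}(a). It extends to $Z_+$ because
$\|\Pi_\kappa R^\nil_{t,g}\|\le\|k_{t,g}\|^2$ for all $\nil$.

Let $c\in F$ and $s\ge0$, and let $g^+$ equal $g$ on $[0,t[$ and $c$ on
$[t,t+s[$. For $z\in Z_+$ and $\nil'\supset\nil$,
\[
R^{\nil'}_{t+s,g^+}z-R^{\nil'}_{t,g}\exp(sG^\nil_c)z
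=R^{\nil'}_{t,g}\big(\exp(sG^{\nil'}_c)-\exp(sG^\nil_c)\big)z\in Z_+ .
\]
By the claim, $0\le\Pi_{t,g}\exp(sG_c^\nil)z\le\Pi_{t+s,g^+}z$. Multiplying
by $e^{-\omega t}$ and taking the supremum of norms over $(t,g)$ gives
\eqref{quasi}, and so (L2) holds.

Finally, if $k$ is a strong solution of exponential type, choose $M$ and
$\omega$ to serve for $K$ too. Then (L3) follows from the inequality
\[
\|(b_c^{e_i}x)_i\|_{k_{t,g}}\le\|K_{t,c,g}(x)\|+\|c\|\,\|k_{t,g}(x)\| .
\qedhere
\]
\end{proof}

On an operator space the inclusion is the first candidate for a Lyapunov
map. For it, dissipativity determines the growth of the solution exactly.

\begin{cor}\label{concrete}
Let $\Vil$ be a concrete operator space with inclusion map $\iota$, let
$\phi$ have bounded columns, and let $\omega:D\to\Real$. The following are
equivalent.
\begin{enumerate}[\upshape(i)]
\item $\phi$ is $(\iota,\omega(c))$-dissipative at each $c\in D$.
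\item For every cb initial condition $\kappa$, \eqref{QSDE} has a strong
solution of exponential type which satisfies \eqref{bound} with
$\pi=\|\kappa\|_\cb\,\iota$.
\end{enumerate}
\end{cor}

\begin{proof}
If (i) holds then $\|\kappa\|_\cb\,\iota$ is a strong Lyapunov map over every
$F$. If (ii) holds, take $\kappa=\iota$ and $g=c$ on $[0,t[$. Then
\eqref{PiR} gives \eqref{quasi} on $Z_+^0$, and hence on $Z_+$.
\end{proof}

\begin{rem}
If $\phi$ has cb columns, and $b_c$ denotes the column with slices $b_c^d$,
then $\|\mathcal L^\nil_c(y)\|\le(2\|a_c\|_\cb+\|b_c\|_\cb^2)\|Q(y)\|$. So
(i) holds with $\omega(c)=2\|a_c\|_\cb+\|b_c\|^2_\cb$. The same constants
serve on each $M_N(\Vil)$, which gives the cb estimates of Theorem~\ref{LS}.
The case $\dim\kil<\infty$ of that theorem is obtained by passing to
$\max\Vil$. Thus Theorem~\ref{main} contains Theorem~\ref{LS}.
Example~\ref{ex1} shows that it is strictly more general.
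\end{rem}

\section{Automatic regularity and initial conditions}\label{regularity}

We treat two settings at once. In the \emph{cb setting}, $V$ is a concrete
operator space, $\Alg=CB(V)$, and $\Mod(\Hil)=CB(V;V\otM|\Hil\ra)$, with
slices $\psi^\xi=E^\xi\psi(\cdot)$. In the \emph{bounded setting}, $V$ is a
Banach space, $\Alg=B(V)$, and $\Mod(\Hil)$ is the space of bounded
conjugate-linear maps $\xi\mapsto\psi^\xi$ from $\Hil$ to $\Alg$. In both,
$\Mod(\Hil)$ is a Banach $\Alg$-bimodule, with
$(\alpha\psi\alpha')^\xi=\alpha\psi^\xi\alpha'$, and its elements are
determined by their slices. For $J\in B(\Hil_1;\Hil)$ there is an element
$\psi^J\in\Mod(\Hil_1)$ with slices $\psi^{J\xi}$, and
$\|\psi^J\|\le\|J\|\,\|\psi\|$.

We identify $\Fock_{r+t}$ with $\Fock_r\ot\Fock_t$ by means of the shift.
The next result may be compared with the description of continuous units of
time-ordered Fock modules in \cite{LiS}. Here only the vacuum component is
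assumed to be continuous, and no bound uniform in $t$ is assumed.

\begin{thm}\label{auto}
In either setting, let $U_t\in\Mod(\Fock_t)$, $t\ge0$, satisfy
\[
U_0^\Omega=\id_V,\qquad U_{r+t}^{\xi\ot\eta}=U_r^\xi\,U_t^\eta
\quad(\xi\in\Fock_r,\ \eta\in\Fock_t),
\]
and suppose that $U_t^\Omega\to\id_V$ in $\Alg$ as $t\to0$. Then there are
$a\in\Alg$ and $b\in\Mod(\kil)$ such that
\[
U_t^{\ve(d_{[0,t[})}=\exp t(a+b^d)\qquad(d\in\kil,\ t\ge0).
\]
\end{thm}

\begin{proof}
A norm-continuous one-parameter semigroup in a unital Banach algebra is the
exponential of an element of that algebra. So $U_t^\Omega=e^{ta}$ for some
$a\in\Alg$. For $t\le1$ we have
$U_t^\xi=U_1^{\xi\ot\Omega}e^{-(1-t)a}$, whence
$\|U_t\|\le M:=\|U_1\|e^{\|a\|}$.

Let $J_t:\kil\to\Fock_t$ send $d$ to the one-particle vector $d_{[0,t[}$, and
put $\beta_t:=U_t^{J_t}\in\Mod(\kil)$. Then $\|\beta_t\|\le M\sqrt t$ for
$t\le1$. Since $J_{r+t}d=J_rd\ot\Omega+\Omega\ot J_td$,
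\[
\beta_{r+t}=\beta_re^{ta}+e^{ra}\beta_t .
\]
Now $\Alg\oplus_1\Mod(\kil)$ is a unital Banach algebra under the product
$(\alpha,\psi)(\alpha',\psi')=(\alpha\alpha',\alpha\psi'+\psi\alpha')$, and we
have shown that $(e^{ta},\beta_t)_{t\ge0}$ is a norm-continuous semigroup in
it. Hence $\beta_t=tb+O(t^2)$ for some $b\in\Mod(\kil)$.

Fix $d$ and $t$. Put $h=t/m$ and $\xi_m=(\Omega+J_hd)^{\ot m}\in\Fock_t$. Then
\[
\la\xi_m,\ve(d_{[0,t[})\ra=\|\xi_m\|^2=(1+h\|d\|^2)^m
\longrightarrow\|\ve(d_{[0,t[})\|^2,
\]
so $\xi_m\to\ve(d_{[0,t[})$. On the other hand,
\[
U_t^{\xi_m}=(e^{ha}+\beta_h^d)^m=\big(\id_V+h(a+b^d)+O(h^2)\big)^m
\longrightarrow\exp t(a+b^d).\qedhere
\]
\end{proof}

The first consequence is a converse to Theorem~\ref{LS}.

\begin{cor}\label{converse}
Let $\phi$ be a coefficient on a concrete operator space $\Vil$ such that
each $a_c$ is cb, and let $\kappa=\id_\Vil$. Then \eqref{QSDE} has a weak
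solution with cb columns if and only if $\phi$ has cb columns.
\end{cor}

\begin{proof}
One implication is Theorem~\ref{LS}. For the other, fix $c\in D$ and put
$U_t=k_{t,c_{[0,t[}}$. By \eqref{form} and the totality of exponential
vectors, Theorem~\ref{auto} applies in the cb setting. Comparing generators
shows that the maps $b_c^d$ are the slices of a cb column $b$. Hence
$\phi_{|\wh c\ra}=\binom{a_c}{b-\id\ot|c\ra}$ is cb, and the vectors $\wh c$
span $\wh D$.
\end{proof}

We can now identify the coefficients which admit all initial conditions.

\begin{thm}\label{universal}
For a coefficient $\phi$ on a Banach space $V$, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item Equation \eqref{QSDE} has a weak solution for every Hilbert space
$\Hil$ and every $\kappa\in B(V;|\Hil\ra)$.
\item For every bounded initial condition, \eqref{QSDE} has a strong solution
of exponential type.
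\item $\sup_\nil\sum_i\|T\phi^{e_i}_\zeta x\|^2<\infty$ for all
$\zeta\in\wh D$, all $x\in V$ and all bounded operators $T$ from $V$ to a
Hilbert space.
\end{enumerate}
If $V$ is a $C^*$-algebra, these are also equivalent to
\begin{enumerate}
\item[\textup{(iv)}] for all $\zeta$ and $x$, with
$y_i:=\phi^{e_i}_\zeta x$, both $\sum_iy_i^*y_i$ and $\sum_iy_iy_i^*$ are
bounded independently of $\nil$.
\end{enumerate}
\end{thm}

\begin{proof}
Realise $\max V$ in some $B(\init)$. We first note that (iii) holds if and
only if $\phi$ has cb columns on $\max V$. Indeed, (iii) for the operators
$x\mapsto xu$ ($u\in\init$) and the Banach--Steinhaus Theorem show that the
columns are bounded, hence cb. Conversely, every bounded
$T:\max V\to|\Hil\ra$ is cb, and so it maps bounded columns to
square-summable families.

As every bounded initial condition is cb on $\max V$, (iii) implies (ii), by
Corollary~\ref{concrete} and the remark after it. Trivially (ii) implies (i).
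Assume (i) and apply it to the maps $x\mapsto|xu\ra$. By
Proposition~\ref{criterion}(a), the equation with initial condition
$\id_{\max V}$ has a weak solution with bounded columns. These columns and
the maps $a_c$ are automatically cb, so Corollary~\ref{converse} gives (iii).

Let $V$ be a $C^*$-algebra in $B(\init)$. The noncommutative little
Grothendieck inequality (\cite{P1}, \cite{Haagerup}) provides, for each $T$,
states $\rho_1$ and $\rho_2$ such that
$\|Ty\|^2\le\|T\|^2\big(\rho_1(y^*y)+\rho_2(yy^*)\big)$ for all $y$. So (iv)
implies (iii). For the converse, use the Banach--Steinhaus Theorem and the
operators $y\mapsto yu$ and $y\mapsto\la y^*u|$, the second of which takes
values in the dual Hilbert space.
\end{proof}

The next result decides when `completely' may be dropped from the hypotheses
of Theorem~\ref{LS}. A $C^*$-algebra is \emph{subhomogeneous} if its
irreducible representations have uniformly bounded finite dimension.

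\begin{thm}\label{dichotomy}
Let $\kil$ be infinite dimensional and let $\Vil$ be a concrete operator
space. The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item For every $\phi$ with bounded columns, \eqref{QSDE} with
$\kappa=\id_\Vil$ has a weak solution.
\item For every $\phi$ with bounded columns and every bounded $\kappa$,
\eqref{QSDE} has a strong solution of exponential type.
\item $\sum_j\|Ty_j\|^2<\infty$ whenever $T$ is a bounded operator from $\Vil$
to a Hilbert space and $(y_j)$ is a sequence in $\Vil$ for which the partial
sums of $\sum_jy_j^*y_j$ are bounded.
\end{enumerate}
A $C^*$-algebra satisfies these conditions if and only if it is
subhomogeneous.
\end{thm}

\begin{proof}
If (iii) holds, then every $\phi$ with bounded columns satisfies
Theorem~\ref{universal}(iii), as it suffices to test that condition along
increasing sequences of subspaces $\nil$. So (ii) holds, and (ii) implies (i).

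Suppose that (iii) fails for $T$ and $(y_j)$. Projecting onto the closed span
of the $Ty_j$, we may assume that $T$ maps into $\ell^2$. Choose $v\in\Vil$
and $\lambda\in\Vil^*$ with $\lambda(v)=1$, and an orthonormal family
$d_1,d_1',d_2,d_2',\dots$ in $\kil$. The formula
\[
\phi_{|\zeta\ra}(x):=\la\wh0,\zeta\ra\Big(\lambda(x)\sum\nolimits_jy_j\ot|d_j\ra
+v\ot\big|\sum\nolimits_l(Tx)_l\,d_l'\big\ra\Big)
\]
defines a coefficient with bounded columns, the first sum converging
strongly. Here $a_0=0$ and $b_0^{d_l'}b_0^{d_j}v=(Ty_j)_l\,v$. Keeping only
two-particle terms, we find for $\kappa=\id_\Vil$ that
\[
\sup\nolimits_\nil\|\kappa^\nil_{t,0}(v)u\|^2\ge
\tfrac12t^2\|vu\|^2\sum\nolimits_j\|Ty_j\|^2 .
\]
This is infinite if $t>0$ and $vu\ne0$, so (i) fails.

For a $C^*$-algebra, the last paragraph of the previous proof shows that
(iii) says this: if the partial sums of $\sum y_j^*y_j$ are bounded, so are
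those of $\sum y_jy_j^*$. If all irreducible representations have dimension
at most $n$, then taking traces gives
$\|\sum y_jy_j^*\|\le n\|\sum y_j^*y_j\|$. Otherwise, for each $n$ there is an
irreducible representation $\pi$ whose space contains orthonormal vectors
$\xi_1,\dots,\xi_n$. The column $(|\xi_1\ra\la\xi_j|)_{j\le n}$ is a
contraction. Kaplansky's Density Theorem, applied to $M_n(\pi(\Vil))$,
therefore yields $y_1,\dots,y_n\in\Vil$ with $\|\sum y_j^*y_j\|\le4$ and
$|\la\xi_1,\pi(y_j)\xi_j\ra|\ge\frac12$ for each $j$. Thus
$\|\sum y_jy_j^*\|\ge n/4$. Multiply the family obtained for $n=8^m$ by
$2^{-m}$, and concatenate over $m$. The resulting sequence violates (iii).
\end{proof}

\section{Quantum stochastic cocycles}\label{cocycles}

Now let $\Vil$ be an operator space in $B(\init;\init')$. For a process $k$ on
$\Vil$, $g'\in\Step_{D'}$ and $g\in\Step_D$, put
\[
k^{g',g}_t:=e^{-\la g'_{[0,t[},\,g_{[0,t[}\ra}E^{\ve(g'_{[0,t[})}k_{t,g}.
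\]
The process is a \emph{cocycle} if these maps take values in $\Vil$ and
satisfy
\[
k_0^{g',g}=\id_\Vil,\qquad
k^{g',g}_{r+t}=k^{g',g}_r\circ k_t^{g'(r+\cdot),\,g(r+\cdot)} .
\]
Taking $g'=c'$ and $g=c$ on $[0,t[$ gives its \emph{associated semigroups}
$P^{c',c}$, among them the \emph{Markov semigroup} $P^{0,0}$. The cocycle is
\emph{Markov-regular} if they are all norm-continuous semigroups in
$B(\Vil)$. It \emph{has a conjugate} if the domain of each $k_t(x)^*$
contains $\init'\odot\Exps_{D'}$; restricting $k_t(x)^*$ to this space then
defines a cocycle $k^\dagger$ on $\Vil^\dagger$. By \eqref{form}, every weak
solution with $\kappa=\id_\Vil$ is a Markov-regular cocycle, and weak
solutions for $\phi$ and $\phi^\dagger$ are conjugate to each other.

\begin{thm}\label{cocycle thm}
Let $k$ be a cocycle on $\Vil$ which has a conjugate.
\begin{enumerate}[\upshape(a)]
\item If the maps $k_t^{g',g}$ are bounded and the Markov semigroup is norm
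continuous, then $k$ is the weak solution of \eqref{QSDE}, with
$\kappa=\id_\Vil$, for some coefficient $\phi$. In particular $k$ is
Markov-regular.
\item The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $k$ and $k^\dagger$ have cb columns, and the Markov semigroup is
cb-norm continuous.
\item $k=k^\phi$, where $\phi$ has cb columns and has a conjugate with cb
columns.
\end{enumerate}
When they hold, $k$ and $k^\dagger$ satisfy their equations strongly, and
their columns are H\"older continuous in cb-norm.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{LS}, (ii) implies (i) and the last assertion. We prove (a) in
the bounded setting and, simultaneously, that (i) implies (ii) in the cb
setting. In case (a) the columns of $k$ and $k^\dagger$ are bounded, by the
Closed Graph Theorem applied first in $u$ and then in $x$. So in both cases
the families
\[
U_t(c):=k_{t,c_{[0,t[}}\quad(c\in D),\qquad
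\wt U_t(c'):=k^\dagger_{t,c'_{[0,t[}}\quad(c'\in D')
\]
belong to the modules $\Mod(\Fock_t)$ over $\Vil$ and $\Vil^\dagger$
respectively. They satisfy the multiplicative relation of Theorem~\ref{auto}
on a total set of exponential vectors, and hence everywhere. Also
\begin{equation}\label{dual}
U_t(c)^{\ve(c'_{[0,t[})}=\big(\wt U_t(c')^{\ve(c_{[0,t[})}\big)^\dagger .
\end{equation}

By hypothesis, Theorem~\ref{auto} applies to $U(0)$ and $\wt U(0)$. In view
of \eqref{dual}, its conclusion shows that the vacuum components of all the
$\wt U(c')$ and $U(c)$ are norm continuous in the relevant algebras. So it
applies to each of these families, yielding pairs $(a_c,b_c)$ for $U(c)$ and
$(\wt a_{c'},\wt b_{c'})$ for $\wt U(c')$. By \eqref{dual},
\begin{equation}\label{affine}
a_c+b_c^{c'}=\big(\wt a_{c'}+\wt b_{c'}^{\,c}\big)^\dagger
\qquad(c\in D,\ c'\in D').
\end{equation}
The right-hand side is complex affine in $c$. Taking $c'=0$ shows that $a_c$
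is affine in $c$. Then so is $b_c^{c'}$ for $c'\in D'$, and by density so is
$b_c$. Consequently
\[
\wh c\mapsto\binom{a_c}{b_c-\id\ot|c\ra}
\]
extends to a linear map $\wh D\to\Mod(\khat)$. Its slices define a coefficient
$\phi$, which has cb columns in the cb setting. The cocycle relation gives
\eqref{form} for $g'\in\Step_{D'}$, and it extends to $g'\in\Step$ since both
sides are continuous in the values of $g'$. So $k$ is the weak solution for
$\phi$. The same argument produces a coefficient for $k^\dagger$, and
\eqref{affine} says that this is a conjugate of $\phi$.
\end{proof}

\begin{rem}
Part (a) removes the pointwise strong continuity assumption from Theorem~5.4
of \cite{LS2}, and reduces Markov-regularity to continuity of $P^{0,0}$. For
contractive cocycles the latter reduction is Proposition~5.4 of \cite{LW2}.
The conjugate is needed: on $\Vil=\Comp$, the cocycle given by
$k_t(1)\ve(g)=\exp(\int_0^t\|g(s)\|^2ds)\,\ve(g)$ has constant Markov
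semigroup, but the generator $\|c\|^2$ of $P^{0,c}$ is not affine in $c$.
Examples~\ref{ex2} and~\ref{ex3} show that neither of the two conditions in
(i) can be weakened to its bounded counterpart.
\end{rem}

For completely positive contraction cocycles on a $C^*$-algebra, the
following is due to Lindsay and Wills (\cite{LW2}, \cite{LW3}).

\begin{cor}
Let $k$ be a cocycle on $\Vil$ with $k_t\in CB(\Vil;\Vil\otM B(\Fock))$ for
each $t$. If its Markov semigroup is cb-norm continuous, then $k=k^\phi$ for
some $\phi\in CB(\Vil;\Vil\otM B(\khat))$.
\end{cor}

\begin{proof}
By continuity we may take $D=D'=\kil$. Theorem~\ref{cocycle thm}(b) applies,
so the first column and first row of the block matrix of $\phi$ on
$\Comp\oplus\kil$ are cb. For $t\le1$, the compressions of $k_t$ and
$k_1\circ e^{-(1-t)a_0}$ to $\Fock_t$ coincide. With $J_t$ as in
Theorem~\ref{auto}, the maps
$\gamma_t=t^{-1}(I\ot J_t)^*k_t(\cdot)(I\ot J_t)$ therefore have cb-norm at
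most $M:=\|k_1\|_\cb\exp\|a_0\|_\cb$. Now $tE^d\gamma_t(\cdot)E_c$ is the
coefficient of $z\ol w$ in $\exp t(a_{zc}+b_{zc}^{wd})$. Hence
\[
E^d\gamma_t(\cdot)E_c=b_c^d-b_0^d+O(t)=\phi^d_c+\la d,c\ra\id_\Vil+O(t).
\]
So $\gamma_t$ converges pointwise in the weak operator topology, and the
remaining block of $\phi$ has cb-norm at most $M+1$.
\end{proof}

In finite dimensions nothing remains of the H\"older hypotheses in
Theorem~5.6 of \cite{LS2} beyond continuity of one matrix semigroup. Write
$\mathcal O^\ddagger(\wh D,\wh{D'})$ for the space of operators on $\khat$
with domain $\wh D$ whose adjoints are defined on $\wh{D'}$.

\begin{cor}\label{fd}
Let $\dim\Vil<\infty$ and let $k$ be a cocycle on $\Vil$ which has a
conjugate. Then $k=k^\phi$ for some
$\phi\in L\big(\Vil;\Vil\odot\mathcal O^\ddagger(\wh D,\wh{D'})\big)$ if and
only if $P^{0,0}_t\to\id_\Vil$ as $t\to0$.
\end{cor}

\begin{proof}
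The operators $k_{t,g}(x)$ and $k^\dagger_{t,g'}(x^*)$ are bounded, by the
Closed Graph Theorem, and linear maps on a finite-dimensional operator space
are cb. So Theorem~\ref{cocycle thm}(b) applies. Expanding in a basis of
$\Vil$ identifies conjugate pairs of coefficients having cb columns with maps
of the stated form.
\end{proof}

\subsection{Application to coalgebraic cocycles}
Let $\Clg$ be a coalgebra with coproduct $\Delta$ and counit $\epsilon$. A
\emph{convolution cocycle} is a process $l$ on $\Clg$, with
$\init=\init'=\Comp$, which satisfies the cocycle relations with $\epsilon$
and convolution in place of $\id$ and composition. The next result removes
the H\"older hypotheses from Theorem~5.8 of \cite{LS1}. The reduction is the
one outlined at the end of \cite{LS2}.

\begin{cor}
Let $l$ be a convolution cocycle on $\Clg$ which has a conjugate. Then $l$
strongly satisfies the equation with initial condition $\epsilon$ and
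coefficient $(\id\odot\varphi)\circ\Delta$, for some
$\varphi\in L(\Clg;\mathcal O^\ddagger(\wh D,\wh{D'}))$, if and only if each
function $t\mapsto\la\Omega,l_t(x)\Omega\ra$ is continuous at $0$.
\end{cor}

\begin{proof}
Necessity is clear. For sufficiency, recall that $\Clg$ is the union of its
finite-dimensional subcoalgebras. On any one of these, realised as a space of
matrices, $k_t=(\id\odot l_t)\circ\Delta$ is a cocycle to which
Corollary~\ref{fd} applies. So $k=k^\phi$; put
$\varphi=(\epsilon\odot\id)\circ\phi$. Then
$\la\wh{c'},\varphi(\cdot)\wh c\ra$ is the derivative at $0$ of the
convolution semigroup $\epsilon\circ P^{c',c}$. This shows that $\varphi$ does
not depend on the subcoalgebra, and that
$\phi=(\id\odot\varphi)\circ\Delta$. Applying $\epsilon$ to the integral
equation for $k$ gives the one for $l$.
\end{proof}

\section{Examples}\label{examples}

The examples share one construction. Suppose that, for each $n\ge1$, we have
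a finite-dimensional Hilbert space $X_n$, contractions $A_n$ and $A_n'$ on it,
a contractive functional $\theta_n$ and a vector $f_n\in X_n$. Choose positive
integers $N_n\ge\|f_n\|^2$, and let $X$ be the orthogonal sum of $N_n$ copies
of each $X_n$, indexed by a countable set $\mathcal I$. Taking direct sums
gives contractions $A$ and $A'$ on $X$ and a contraction
$\theta:X\to\ell^2(\mathcal I)$. If the $i$th summand is a copy of $X_n$, let
$y_i$ be the vector $N_n^{-1/2}f_n$ in it. The $y_i$ are orthogonal, have norm
at most one, and satisfy
\begin{equation}\label{mult}
\sum\nolimits_i\|\theta By_i\|^2=\sum\nolimits_n|\theta_n(B_nf_n)|^2
\end{equation}
whenever $B$ is the direct sum of operators $B_n$ on the $X_n$. We take
$D=D'=\kil=\ell^2(\mathcal I)$, with its standard basis $(e_i)$.

If $\xi\in\init'\ot\Fock_t$ has at most two particles and
$f\in L^2([0,t[;\kil)$, there is a vector $\xi\diamond f\in\init'\ot\Fock_t$,
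linear in $\xi$, such that
\begin{equation}\label{wick}
E^{\ve(g')}(\xi\diamond f)=e^{\la g',f\ra}E^{\ve(g')}\xi,\qquad
\|\xi\diamond f\|\le3e^{\|f\|^2}\|\xi\| .
\end{equation}
Indeed, for an $m$-particle vector $\xi$ one takes
$\sum_l\binom{m+l}{l}^{1/2}(l!)^{-1/2}\,\mathrm{Sym}(\xi\ot f^{\ot l})$, and
uses $\binom{m+l}{l}\le2^{m+l}$.

In the first two examples $f_n$ is a real polynomial, and $X_n$ is the space
of polynomials $p$ of degree at most $\deg f_n$, with
$\|p\|^2=\sum_m|p^{(m)}(0)|^2$. We let $A_n$ be differentiation and $\theta_n$
evaluation at $0$, so that $\theta_n(e^{sA_n}f_n)=f_n(s)$; the operator $A'$
is not used. Let $V=\Comp v\oplus X$, let $\lambda$ be the coordinate of the
unit vector $v$, and extend $A$ and $\theta$ by zero. Define
\[
\phi^{\wh d}_{\wh c}x:=Ax+\lambda(x)\sum\nolimits_i\ol{d_i}\,y_i,
\]
extended sesquilinearly. For $g'$ supported in $[0,t[$ we then have
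\begin{equation}\label{W12}
W^{g',g}_{0,t}x=e^{\la g',g\ra}\Big(e^{tA}x+
\lambda(x)\int_0^t\sum\nolimits_i\ol{g'_i(s)}\,e^{sA}y_i\,ds\Big).
\end{equation}
The Laguerre polynomials $L_n$ are orthonormal in $L^2(\Real_+,e^{-s}ds)$, and
satisfy $L_n(0)=1$, $L_n'(0)=-n$ and $|L_n(s)|\le e^{s/2}$ for $s\ge0$
(\cite{Szego}).

\begin{example}[A strong solution outside the scope of Theorem~\ref{LS}]
\label{ex1}
Take $f_n=L_n/n$ and $\kappa=|\theta(\cdot)\ra$. By \eqref{mult},
$\sum_i\|\theta e^{sA}y_i\|^2=\sum_nf_n(s)^2\le2e^s$. So, by \eqref{wick} and
\eqref{W12}, there is a weak solution of exponential type, namely
\[
k_{t,g}(x)=\big(\theta e^{tA}x\ot\Omega+\lambda(x)\xi_t\big)\diamond g_{[0,t[},
\qquad\xi_t(s,i)=1_{[0,t[}(s)\,\theta e^{sA}y_i .
\]
Since
$\sum_i\|k_{t,g}(\phi^{e_i}_{\wh c}x)\|^2\le
2e^t|\lambda(x)|^2\|\ve(g_{[0,t[})\|^2$,
it is a strong solution of exponential type. However,
\[
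\sum\nolimits_i\|\kappa(a_0\phi^{e_i}_{\wh0}v)\|^2
=\sum\nolimits_nf_n'(0)^2=\infty .
\]
Hence no operator space structure on $V$ makes $\kappa$ cb and gives $\phi$ cb
columns. The second term of the series of iterated integrals used in
\cite{LS2} does not even exist.
\end{example}

\begin{example}[A Markov-regular cocycle with cb columns which is not H\"older
continuous]\label{ex2}
Take $f_n=2^{-n}\sum_{j<2^n}L_j$. Then $f_n(0)=1$ and
$\sum_n\int_0^\infty f_n(s)^2e^{-s}ds=1$. Let $j_0:V\to B(V^*;\Comp)$ be the
canonical isometry, which makes the Hilbert space $V$ a row operator space.
Let $\Vil$ be $V$ embedded by
\[
j(x):=j_0(x)\oplus\bigoplus\nolimits_{r\ge0}e^{-r}\,|\theta e^{rA}x\ra .
\]
Bounded operators on a row space are cb with the same norm (\cite{P2}), so
$\|e^{tA}\|_\cb\le e^t$ on $\Vil$ for $t\ge0$. The operator which sends $u$ to
the one-particle vector $(s,i)\mapsto1_{[0,t[}(s)j(e^{sA}y_i)u$ is block
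diagonal. It is bounded, since
\[
\sum_i|u(e^{sA}y_i)|^2\le e^{2s}\|u\|^2\ \ (u\in V^*),\qquad
e^{-2r}\int_0^t\sum_nf_n(r+s)^2ds\le e^t .
\]
By \eqref{wick} and \eqref{W12}, the equation with $\kappa=\id_\Vil$ has a
weak solution $k$. Each of its columns is the sum of
$e^{tA}(\cdot)\ot|\ve(g_{[0,t[})\ra$ and a bounded map of rank one, and so is
cb. By \eqref{W12} again, $k$ has a conjugate, whose columns
$(W^{g',0}_{0,t})^\dagger(\cdot)\ot|\ve(g'_{[0,t[})\ra$ are cb too. Thus $k$
satisfies condition (i) of Theorem~\ref{cocycle thm}(b), except that its
Markov semigroup is only norm continuous. Yet, if $u$ is a unit vector in the
summand $r=0$, Fatou's Lemma gives
\[
t^{-1}\|k_t(v)u\Omega-j(v)u\ot\Omega\|^2
=t^{-1}\int_0^t\sum\nolimits_nf_n(s)^2ds\longrightarrow\infty
\qquad(t\to0).
\]
\end{example}

\begin{example}[A weak solution which is not strong]\label{ex3}
We construct a cocycle with a conjugate, all of whose associated semigroups
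are cb-norm continuous, for which \eqref{S} fails at every time $t>0$. The
failure is therefore not a matter of null sets.

We begin with Osgood's classical application of Runge's Theorem. The compact
set
\[
C_n=\{0\}\cup[1/n,n]\cup
\{w\in\Comp:|w|\le n,\ \operatorname{dist}(w,\Real_+)\ge1/n\}
\]
has connected complement. So there is a polynomial $p_n$ with
$|p_n(0)|\ge\frac12$ and $|p_n|\le2^{-n}$ on $C_n\setminus\{0\}$. Thus
$\sum_n|p_n(w)|^2$ is finite if and only if $w\neq0$.

Next, write $(h*z)(s)=\int_0^sh(s-r)z(r)\,dr$. There is a polynomial $h_n$
such that
\begin{equation}\label{hn}
\int_0^n\big|p_n\big((h_n*z)(s)\big)-p_n(z(s))\big|^2ds\le2^{-n}
\end{equation}
for all step functions $z$ on $[0,n]$ with $|z|\le n$ and at most $n$ jumps.
Indeed, for $h=\delta^{-1}1_{[0,\delta]}$ we have $|h*z|\le n$, and $h*z=z$
off a set of measure $(n+1)\delta$. Take $\delta$ small, and then approximate
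$h$ in $L^1[0,n]$ by a polynomial.

Introduce variables $\eta_0,\dots,\eta_m$, where $m=\deg h_n$, and give
$\eta_l$ weight $l+1$. Put $f_n=p_n\big(\sum_lh_n^{(l)}(0)\eta_l\big)$. Let
$X_n$ be spanned by the monomials whose weight is at most the largest
occurring in $f_n$. Let $\theta_n$ be evaluation at $0$, and put
\[
A_n=\sum\nolimits_{l\ge1}\eta_{l-1}\,\partial/\partial\eta_l,\qquad
A_n'=\partial/\partial\eta_0 .
\]
Both operators lower weight by one. They are therefore contractions if the
monomials are taken to be orthogonal, with norm $q^{\text{weight}}$ for $q$
large enough. For a step function $z$, let $B_{r,t}$ solve
$B_{r,t}=I+\int_r^tB_{r,s}(A+z(s)A')\,ds$, and let $B^n_{r,t}$ be its block on
$X_n$. Evaluation at the point with coordinates
$\eta_l(t)=\int_r^t(t-s)^lz(s)\,ds/l!$ satisfies the same linear equation in
$t$ as $\theta_n\circ B^n_{r,t}$. Hence
\begin{equation}\label{koopman}
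\theta_n(B^n_{r,t}f_n)=p_n\big((h_n*z(r+\cdot))(t-r)\big).
\end{equation}

Let $\Vil$ be the Hilbert space $\Comp v\oplus X\oplus\Comp v'$ with its row
structure, so that $x\in\Vil$ acts on $u\in\Vil^*$ by $u\mapsto u(x)$. Extend
$A$, $A'$ and $\theta$ by zero, let $\lambda$ be the coordinate of $v$, and
fix a unit vector $e\in\kil$. Define
\[
\phi^{\wh d}_{\wh c}x:=\big(A+\la e,c\ra A'\big)x
+\la e,c\ra\lambda(x)\sum\nolimits_i\ol{d_i}\,y_i+\la d,\theta x\ra v',
\]
extended sesquilinearly. This coefficient has bounded columns. Given $g$, put
$z(s)=\la e,g(s)\ra$. The terms involving $d$ map $v$ into $X$, $X$ into
$\Comp v'$, and $v'$ to $0$. So, for $g'$ supported in $[0,t[$, the Dyson
series of $e^{-\la g',g\ra}W^{g',g}_{0,t}x$ has just three terms. Their
kernels are $B_{0,t}x$ and
\begin{align*}
(s,i)&\mapsto z(s)\lambda(x)B_{0,s}y_i+(\theta B_{s,t}x)_i\,v',\\
(s_1,i_1;s_2,i_2)&\mapsto z(s_2)\lambda(x)(\theta B_{s_1,s_2}y_{i_2})_{i_1}\,v'.
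\end{align*}
The one-particle kernel is square-integrable once $u\in\Vil^*$ is applied to
it. By \eqref{mult}, the same is true of the two-particle kernel provided
that
\[
\sum_n\int_0^tds_1\int_{s_1}^t|z(s_2)|^2\,
|\theta_n(B^n_{s_1,s_2}f_n)|^2\,ds_2<\infty .
\]
For all large $n$, \eqref{hn} applies to every translate $z(s_1+\cdot)$. By
\eqref{koopman}, the inner integral is then at most
\[
2\|z\|_\infty^2\Big(2^{-n}+t\sum\nolimits_{w\in\Ran z\setminus\{0\}}
|p_n(w)|^2\Big),
\]
which is summable in $n$. So, by \eqref{wick} and \eqref{form}, the equation
with $\kappa=\id_\Vil$ has a weak solution $k$.

Bounded operators on $\Vil$ and on $\Vil^\dagger$ are cb, so the associated
semigroups of $k$ are cb-norm continuous. The map $\phi^{\zeta'}_\zeta$ depends
on $\zeta$ only through its component in $\Comp\oplus\Comp e$. Each column of
$\phi^\dagger$ therefore has just two components, and is cb. Thus $k$ has the
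conjugate $k^{\phi^\dagger}$.

Finally, take $g=0$, $c=e$, $x=v$ and $u(v')=1$. Then
$\phi^{e_i}_{\wh e}v=y_i$ and, by \eqref{mult} and \eqref{koopman} with $z=0$,
\[
\sum_i\|k_{t,0}(y_i)u\|^2\ge\int_0^t\sum_i\|\theta e^{(t-s)A}y_i\|^2ds
=t\sum_n|p_n(0)|^2=\infty\qquad(t>0).
\]
So \eqref{S} fails for every $t>0$. The columns of $k$ are bounded, by
Proposition~\ref{criterion}, but by Theorem~\ref{cocycle thm} they cannot all
be completely bounded.
\end{example}

\end{document}
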